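\documentclass[11pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{url}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}

\title{On subsets with distinct distances in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_d(k)$ be the least $n$ such that any $n$ points in $\RR^d$ include $k$ points whose $\binom k2$ distances are all different. In 1975, Erd\H{o}s asked whether $f_d(k)=2^{o(d)}$ for every fixed $k$. The case $k=3$ follows from Blokhuis's theorem on isosceles sets. We answer the question for all $k\geq3$ by proving that the growth is in fact polynomial:
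\[f_d(k)\leq\binom{d+\theta}{\theta-1}+1,\qquad\text{where }\theta=3\binom k3.\]
The bound comes from a structural result, according to which every function on a finite set without such a $k$-tuple can be interpolated by a polynomial whose degree does not depend on the dimension. The proof extends the orthogonality of mutually equidistant sets from affine hulls to moments of higher order.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Many problems in combinatorial geometry ask how often the distances in a finite point set can repeat. One of the oldest, posed by Erd\H{o}s and solved in the plane by Kelly~\cite{EK47}, asks for the largest set in $\RR^d$ all of whose triples are isosceles. Erd\H{o}s~\cite{Er75} later considered the corresponding problem for $k$-tuples. Call a set of $k$ points \emph{rainbow} if the $\binom k2$ distances between them are pairwise distinct.

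Let $f_d(k)$ be the least $n$ such that every set of $n$ points in $\RR^d$ has a rainbow subset of size $k$. Thus $f_2(3)=7$ by Kelly's result, and Croft~\cite{Cr62} showed that $f_3(3)=9$. In~\cite{Er75}, Erd\H{o}s reported that he and Straus had proved $f_d(k)\leq c_k^d$, where $c_k$ depends only on $k$. He asked whether
\begin{equation}
\label{question}
f_d(k)=2^{o(d)}\qquad\text{for every fixed }k\geq3.
\end{equation}
This is Problem~1088 in Bloom's collection~\cite{Bloom}. The case $k=3$ was settled by the following theorem.

\begin{theorem}[Blokhuis~\cite{Bl84}]
\label{blokhuis}
For every $d\geq1$,
\[f_d(3)\leq\binom{d+2}{2}+1.\]
\end{theorem}

Blokhuis's proof decomposes an isosceles set into two-distance sets, a step that is specific to triangles. For $k\geq4$ we know of no earlier bound that is subexponential in $d$. Our main result proves~\eqref{question} for all $k$, with a polynomial bound.

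\begin{theorem}
\label{main}
Let $d\geq1$ and $k\geq3$ be integers, and let $\theta=3\binom k3$. Then
\[\binom{d+1}{\binom k2-1}<f_d(k)\leq\binom{d+\theta}{\theta-1}+1.\]
In particular, $f_d(k)=d^{\Theta(1)}$ for fixed $k$, and $f_d(k)=2^{o(d)}$ as long as $k=o(d^{1/3})$.
\end{theorem}

The lower bound is the standard construction of a set with few distances, and the new content is the upper bound. For $k=3$ both bounds are $d^2/2+O(d)$, so Theorem~\ref{main} recovers Theorem~\ref{blokhuis} up to a lower-order term. Some restriction on $k$ is needed in the last assertion: the cube $\{0,1\}^d$ determines only $d$ distances, so $f_d(k)>2^d$ once $\binom k2>d$.

We do not determine the exponent of $d$ when $k\geq4$. Theorem~\ref{main} places it between $\binom k2-1$ and $3\binom k3-1$. The cubic term arises because we choose the points one at a time, and the last point has to avoid $3\binom k3$ coincidences. In the opposite regime, where $d\geq2$ is fixed and $k$ grows, the bound $f_d(k)\leq k^{3d-3+o(1)}$ of Charalambides~\cite{Ch13} (for $d=2$) and of Conlon, Fox, Gasarch, Harris, Ulrich, and Zbarsky~\cite{CFGHUZ15} is stronger than ours.

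Our starting point is the idea used by Clemen, Dumitrescu, and Liu~\cite{CDL26} and by Clemen and Liu~\cite{CL26} to count regular simplices. If every point of a set $A$ is equidistant from the points of a set $B$, then the affine hulls of $A$ and $B$ are orthogonal. In this way repeated distances become linear algebraic constraints, which can be played against the dimension. In our problem it is not enough to find a point with two different distances to a set, as we need a point with many. We therefore replace the directions of an affine hull by the higher moments of a signed weight. A nonzero moment is not orthogonal to itself, and this lets us choose a new point while keeping enough room for all later choices. The relevant dimension is now that of a space of polynomials, and the outcome is the following structural result.

\begin{theorem}
\label{structure}
Let $k\geq3$, and let $X\subseteq\RR^d$ be a finite set with no rainbow subset of size $k$. Then every function $X\to\RR$ is the restriction of a polynomial of degree less than $3\binom k3$ in the $d+1$ functions $y_1,\dots,y_d,\|y\|^2$.
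\end{theorem}

Note that Theorem~\ref{structure} can be tight. For $k=3$ and $X$ contained in a sphere it gives $|X|\leq d(d+3)/2$, which is attained by the regular pentagon and by the well-known two-distance sets in dimensions $6$ and $22$ (see~\cite{DGS77}).

Several ingredients of the proof have classical ancestors. Polynomials in $y_1,\dots,y_d,\|y\|^2$ were used to bound sets with few distances in~\cite{BBS83,Bl84,LRS77}. The positivity that we exploit is the one behind conditionally positive definite kernels~\cite{Mi86}, and a related sign argument appears in the work of Petrov and Pohoata~\cite{PP21} on sets with few distances. Finally, as in Alon's Combinatorial Nullstellensatz~\cite{Al99}, we show that a product does not vanish by looking only at its leading part. The proof below is self-contained.

Section~\ref{sec:preliminary} introduces weights and their moments. We prove Theorem~\ref{structure} in Section~\ref{sec:structure} and deduce Theorem~\ref{main} in Section~\ref{sec:number}, where we also treat subsets without isosceles triples.

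\section{Preliminaries}
\label{sec:preliminary}
\subsection{Polynomials, weights, and orders}
All polynomials are real and are regarded as functions of $y\in\RR^d$. For a multi-index $\alpha=(\alpha_1,\dots,\alpha_d)$, write $y^\alpha=y_1^{\alpha_1}\cdots y_d^{\alpha_d}$ and $|\alpha|=\alpha_1+\dots+\alpha_d$. Given integers $b\geq0$ and $t\geq-1$, let
\[\cP(b,t):=\mathrm{Span}\left\{\|y\|^{2i}y^\alpha:\ 0\leq i\leq b,\ i+|\alpha|\leq t\right\}.\]
In particular, $\cP(b,-1)=\{0\}$, and $\cP(0,t)$ consists of the polynomials of degree at most $t$. It is immediate that
\begin{equation}
\label{product}
p\in\cP(b,t),\quad p'\in\cP(b',t')\quad\Longrightarrow\quad pp'\in\cP(b+b',t+t')
\end{equation}
whenever $t+t'\geq-1$. For $x\in\RR^d$, define
\[D_x(y):=\|y-x\|^2=\|y\|^2-2\langle x,y\rangle+\|x\|^2.\]
Then $D_x-\delta\in\cP(1,1)$ for every $\delta\in\RR$, and $D_x-D_{x'}\in\cP(0,1)$ for every $x'\in\RR^d$.

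A \emph{weight} is a function $w:\RR^d\to\RR$ whose support $\supp w=\{y:\,w(y)\neq0\}$ is finite. Weights may take negative values. For a polynomial $p$, the pointwise product $pw$ is again a weight, and we write
\[w[p]:=\sum_y w(y)p(y).\]
Inside square brackets the variable is always $y$. We say that $w$ \emph{annihilates} a space of polynomials if $w[p]=0$ for every $p$ in that space.

\begin{definition}
Let $b,t\geq0$ be integers. A weight has order $(b,t)$ if it annihilates $\cP(b,t-1)$ but does not annihilate $\cP(b,t)$.
\end{definition}

A weight of order $(b,t)$ is nonzero, so its support is non-empty. Our first lemma provides weights of a prescribed order.

\begin{lemma}
\label{existence}
Let $t\geq b\geq0$, and let $X\subseteq\RR^d$ be finite. If some function $X\to\RR$ is not the restriction of a member of $\cP(b,t-1)$, then there is a weight of order $(b,t)$ with support in $X$.
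\end{lemma}
\begin{proof}[Proof of Lemma~\ref{existence}]
The restrictions of the members of $\cP(b,t-1)$ form a proper subspace of $\RR^X$. Hence some nonzero weight $w$ with support in $X$ annihilates $\cP(b,t-1)$. Since every function on a finite set is the restriction of a polynomial, $w$ does not annihilate all polynomials. It therefore has order $(b,t')$ for some $t'\geq t$.

Choose $i\leq b$ and $\alpha$ with $i+|\alpha|=t'$ and $w[\|y\|^{2i}y^\alpha]\neq0$. As $|\alpha|\geq t'-b\geq t'-t$, there is a monomial $y^\beta$ of degree $t'-t$ dividing $y^\alpha$. The weight $y^\beta w$ annihilates $\cP(b,t-1)$ by~\eqref{product}, and it takes a nonzero value on $\|y\|^{2i}y^{\alpha-\beta}\in\cP(b,t)$.
\end{proof}

The next lemma says that lower-order terms can be ignored when a weight is multiplied by a polynomial.

\begin{lemma}
\label{leading}
Let $w$ have order $(b,t)$, let $0\leq b'\leq b$ and $0\leq t'\leq t$, and let $p,p'\in\cP(b',t')$.
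\begin{enumerate}[(i)]
    \item The weight $pw$ annihilates $\cP(b-b',t-t'-1)$.
    \item If $p-p'\in\cP(b',t'-1)$, then $pw$ has order $(b-b',t-t')$ if and only if $p'w$ does.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{leading}]
If $g\in\cP(b-b',t-t'-1)$, then $pg\in\cP(b,t-1)$ by~\eqref{product}, which proves item (i). For item (ii), let $g\in\cP(b-b',t-t')$. Then $(p-p')g\in\cP(b,t-1)$, and so $(pw)[g]=(p'w)[g]$.
\end{proof}

\subsection{Moments and orthogonality}
For an integer $t\geq0$, the \emph{$t$-th moment} of a weight $w$ is the tensor
\[M_t(w):=\sum_y w(y)\,y^{\otimes t}\in(\RR^d)^{\otimes t}.\]
Its entries are the numbers $w[y^\alpha]$ with $|\alpha|=t$. With the standard inner product on tensors, any two weights $w,w'$ satisfy
\begin{equation}
\label{inner}
\sum_{x,y}w(x)w'(y)\langle x,y\rangle^t=\langle M_t(w),M_t(w')\rangle.
\end{equation}

To see the connection with~\cite{CDL26,CL26}, suppose that $w$ and $w'$ have total sum zero and are supported in $A$ and $B$, respectively. The possible values of $M_1(w)$ and $M_1(w')$ are exactly the direction vectors of the affine hulls of $A$ and $B$, and~\eqref{inner} gives
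\[\sum_{x,y}w(x)w'(y)\|x-y\|^2=-2\langle M_1(w),M_1(w')\rangle.\]
If every point of $A$ is equidistant from the points of $B$, then the left-hand side vanishes, so the two hulls are orthogonal. We shall use this computation in higher order, with both weights equal.

\begin{lemma}
\label{positive}
Let $t\geq0$, and let $u$ be a weight of order $(0,t)$. Let $G$ be a polynomial of the form
\[G(x)=\lambda\sum_y u(y)\langle x,y\rangle^t+G_0(x),\]
where $\lambda\neq0$ and $G_0\in\cP(0,t-1)$. Then $G(x)\neq0$ for some $x\in\supp u$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{positive}]
Since $u$ has order $(0,t)$, we have $u[G_0]=0$ and $M_t(u)\neq0$. By~\eqref{inner},
\[\sum_x u(x)G(x)=\lambda\|M_t(u)\|^2\neq0.\qedhere\]
\end{proof}

\section{The structure of a set without rainbow subsets}
\label{sec:structure}
This section is devoted to Theorem~\ref{structure}. Multiplying a weight by $D_x-\delta$ removes from its support the points at squared distance $\delta$ from $x$. Multiplying by $D_x-D_{x'}$ removes the points equidistant from $x$ and $x'$. We will choose our points so that each such multiplication lowers the order by exactly the amount allowed in Lemma~\ref{leading}. The support then never becomes empty.

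\subsection{Choosing one point}
The following lemma is the heart of the proof.

\begin{lemma}
\label{onepoint}
Let $q,b,s,t$ be non-negative integers with $q\leq b$ and $b+s\leq t$. Let $w$ be a weight of order $(b,t)$, and let $x_1,\dots,x_s\in\RR^d$ be arbitrary. Then there is a point $x\in\supp w$ such that the weight
\[D_x^{\,q}\prod_{a=1}^s(D_x-D_{x_a})\cdot w\]
has order $(b-q,\,t-q-s)$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{onepoint}]
The multiplier belongs to $\cP(q,q+s)$. By Lemma~\ref{leading} item (i), the new weight annihilates $\cP(b-q,t-q-s-1)$ for every choice of $x$. We test it on the polynomial
\[D_x(y)^{b-q}\,(-2\langle x,y\rangle)^{t-b-s}\in\cP(b-q,t-q-s).\]
It thus suffices to find $x\in\supp w$ with $G(x)\neq0$, where
\[G(x):=w\left[D_x(y)^b\,(-2\langle x,y\rangle)^{t-b-s}\prod_{a=1}^s\bigl(D_x(y)-D_{x_a}(y)\bigr)\right].\]

The polynomial in the brackets is a product of $b$ factors from $\cP(1,1)$ and $t-b$ factors from $\cP(0,1)$. Deleting the constant term (with respect to $y$) of one factor changes the product by a member of $\cP(b,t-1)$, which $w$ annihilates. We may therefore replace $D_x(y)$ by $\|y\|^2-2\langle x,y\rangle$, and $D_x(y)-D_{x_a}(y)$ by $-2\langle x-x_a,y\rangle$. The binomial theorem now gives
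\begin{equation}
\label{expansion}
G(x)=\sum_{i=0}^b\binom bi(-2)^{t-i}\,w\left[\|y\|^{2i}\langle x,y\rangle^{t-s-i}\prod_{a=1}^s\langle x-x_a,y\rangle\right].
\end{equation}
In the $i$-th summand, $w$ is applied to $\|y\|^{2i}$ times a homogeneous polynomial of degree $t-i$ in $y$. As a function of $x$, this summand is a polynomial of degree at most $t-i$.

Since $w$ has order $(b,t)$, there is an index $i\in\{0,\dots,b\}$ such that $w[\|y\|^{2i}y^\alpha]\neq0$ for some $\alpha$ with $|\alpha|=t-i$. Let $m$ be the smallest such index, and put $u:=\|y\|^{2m}w$. The weight $u$ annihilates $\cP(0,t-m-1)$, because $w$ annihilates $\cP(b,t-1)$. By the choice of $m$, it has order $(0,t-m)$.

The summands of~\eqref{expansion} with $i<m$ vanish identically by the minimality of $m$. Those with $i>m$ have degree less than $t-m$ in $x$. In the summand with $i=m$, replacing every $x-x_a$ by $x$ affects only terms of degree less than $t-m$ in $x$. Consequently,
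\[G(x)=\binom bm(-2)^{t-m}\sum_y u(y)\langle x,y\rangle^{t-m}+G_0(x)\]
with $G_0\in\cP(0,t-m-1)$. By Lemma~\ref{positive}, we have $G(x)\neq0$ for some $x\in\supp u\subseteq\supp w$.
\end{proof}

\subsection{Choosing $k$ points}
The distances that a new point must avoid depend on the points chosen before it. It is convenient to allow an arbitrary dependence.

\begin{definition}
\label{rule}
Let $k\geq3$ and $q\geq1$. A $(k,q)$-rule assigns to every sequence $(x_1,\dots,x_j)$ in $\RR^d$ with $1\leq j<k$, and to every $a\in\{1,\dots,j\}$, a set $F_a(x_1,\dots,x_j)$ of at most $q$ real numbers. A sequence $(x_1,\dots,x_\ell)$ with $0\leq\ell\leq k$ obeys the rule if the following holds for every $1\leq j<\ell$:
\begin{enumerate}
    \item $\|x_{j+1}-x_a\|^2\notin F_a(x_1,\dots,x_j)$ for all $a\in\{1,\dots,j\}$;
    \item the distances from $x_{j+1}$ to $x_1,\dots,x_j$ are pairwise distinct.
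\end{enumerate}
\end{definition}

\begin{lemma}
\label{greedy}
Let $k\geq3$ and $q\geq1$, and set $b=(k-1)q$ and $t=b+\binom{k-1}{2}$. If $w$ is a weight of order $(b,t)$, then for every $(k,q)$-rule there is a sequence $(x_1,\dots,x_k)$ in $\supp w$ that obeys it.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{greedy}]
By enlarging the sets of the rule, we may assume that each has exactly $q$ elements. For $0\leq j\leq k-1$, let
\[b_j:=b-jq\qquad\text{and}\qquad t_j:=t-jq-\binom j2.\]
These integers are non-negative. Given points $x_1,\dots,x_j$, define
\[V_j:=\prod_{1\leq a<a'\leq j}(D_{x_{a'}}-D_{x_a}),\qquad L_j:=V_j\prod_{a=1}^jD_{x_a}^{\,q},\qquad Q_j:=V_j\prod_{a=1}^j\ \prod_{\delta\in F_a(x_1,\dots,x_j)}(D_{x_a}-\delta),\]
where empty products equal $1$. The polynomial $Q_j$ vanishes exactly at the points that the rule excludes as $x_{j+1}$. The polynomial $L_j$ has the same leading part but does not involve the forbidden values. More precisely, expanding $Q_j$ and using~\eqref{product}, we get
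\begin{equation}
\label{sameleading}
L_j,Q_j\in\cP(b-b_j,\,t-t_j)\qquad\text{and}\qquad Q_j-L_j\in\cP(b-b_j,\,t-t_j-1).
\end{equation}

Call a sequence $(x_1,\dots,x_j)$ in $\supp w$ with $j\leq k-1$ \emph{good} if it obeys the rule and $L_jw$ has order $(b_j,t_j)$. The empty sequence is good.

\begin{claim}
\label{available}
If $(x_1,\dots,x_j)$ is good, then $Q_jw$ has order $(b_j,t_j)$, and $(x_1,\dots,x_j,x)$ obeys the rule for every $x\in\supp(Q_jw)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{available}]
The first assertion follows from~\eqref{sameleading} and Lemma~\ref{leading} item (ii). If $x\in\supp(Q_jw)$, then no factor of $Q_j$ vanishes at $x$. This gives both conditions of Definition~\ref{rule} for $x_{j+1}=x$.
\end{proof}

\begin{claim}
\label{extend}
Every good sequence $(x_1,\dots,x_j)$ with $j\leq k-2$ extends to a good sequence of length $j+1$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{extend}]
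Since $j\leq k-2$, we have
\[b_j=(k-1-j)q\geq q\qquad\text{and}\qquad t_j-b_j=\binom{k-1}{2}-\binom j2\geq\binom{j+1}{2}-\binom j2=j.\]
By Claim~\ref{available}, we may apply Lemma~\ref{onepoint} to the weight $Q_jw$ and the points $x_1,\dots,x_j$. We obtain $x_{j+1}\in\supp(Q_jw)\subseteq\supp w$ such that, with
\[R:=D_{x_{j+1}}^{\,q}\prod_{a=1}^j(D_{x_{j+1}}-D_{x_a})\in\cP(q,q+j),\]
the weight $RQ_jw$ has order $(b_j-q,\,t_j-q-j)=(b_{j+1},t_{j+1})$. The extended sequence obeys the rule, again by Claim~\ref{available}.

Moreover, $L_{j+1}=RL_j$. By~\eqref{product} and~\eqref{sameleading}, both $RQ_j$ and $L_{j+1}$ lie in $\cP(b-b_{j+1},t-t_{j+1})$, and
\[RQ_j-L_{j+1}=R(Q_j-L_j)\in\cP(b-b_{j+1},\,t-t_{j+1}-1).\]
Lemma~\ref{leading} item (ii) shows that $L_{j+1}w$ has order $(b_{j+1},t_{j+1})$ as well.
\end{proof}

Repeated use of Claim~\ref{extend} yields a good sequence $(x_1,\dots,x_{k-1})$. By Claim~\ref{available}, the weight $Q_{k-1}w$ has order $(b_{k-1},t_{k-1})=(0,0)$. Its support is thus non-empty, and by the same claim any point in it can serve as $x_k$. This proves Lemma~\ref{greedy}.
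\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Let $q=\binom{k-1}{2}$, $b=(k-1)q$, and
\[t=b+\binom{k-1}{2}=k\binom{k-1}{2}=3\binom k3.\]
Every member of $\cP(b,t-1)$ is a polynomial of degree less than $t$ in $y_1,\dots,y_d,\|y\|^2$. Hence, if the conclusion fails, then Lemma~\ref{existence} gives a weight of order $(b,t)$ with support in $X$.

Consider the $(k,q)$-rule defined by $F_1(x_1)=\{0\}$ and, for $2\leq j<k$ and all $a\leq j$, by
\[F_a(x_1,\dots,x_j)=\left\{\|x_i-x_{i'}\|^2:\ 1\leq i<i'\leq j\right\}.\]
By Lemma~\ref{greedy}, some sequence $(x_1,\dots,x_k)$ in $X$ obeys this rule. Its points are distinct. Indeed, $x_2\neq x_1$ because $0\in F_1(x_1)$. If $j\geq2$ and $x_{j+1}=x_i$ for some $i\leq j$, then $\|x_{j+1}-x_a\|^2\in F_a(x_1,\dots,x_j)$ for any $a\leq j$ other than $i$, which the rule forbids.

Finally, for every $j<k$, the distances from $x_{j+1}$ to $x_1,\dots,x_j$ differ from one another and from all distances among $x_1,\dots,x_j$. So $\{x_1,\dots,x_k\}$ is a rainbow subset of $X$, contrary to our assumption.
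\end{proof}

\section{The size of a set without rainbow subsets}
\label{sec:number}
It remains to count dimensions.

\subsection{Proof of Theorem~\ref{main}}
Let $X\subseteq\RR^d$ be a finite set with no rainbow subset of size $k$. The polynomials of degree at most $\theta-1$ in $d+1$ variables form a space of dimension $\binom{d+\theta}{\theta-1}$. By Theorem~\ref{structure}, evaluation at the points $(y,\|y\|^2)$, $y\in X$, maps this space onto $\RR^X$. Therefore $|X|\leq\binom{d+\theta}{\theta-1}$, which gives the upper bound.

For the lower bound, let $s=\binom k2-1$, and let $Y_s$ be the set of vectors in $\{0,1\}^{d+1}$ with exactly $s$ ones. It has $\binom{d+1}{s}$ points and lies in a hyperplane of $\RR^{d+1}$, which is isometric to $\RR^d$. All squared distances between its points belong to $\{2,4,\dots,2s\}$. As $s<\binom k2$, it has no rainbow subset of size $k$.

For fixed $k$, both bounds are non-constant polynomials in $d$. If $k=o(d^{1/3})$, then $\theta=o(d)$, and hence
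\[\binom{d+\theta}{\theta-1}\leq\left(\frac{e(d+\theta)}{\theta-1}\right)^{\theta-1}=2^{o(d)}.\]
This proves Theorem~\ref{main}, and with it~\eqref{question}.\qed

\subsection{Subsets without isosceles triples}
Theorem~\ref{blokhuis} has a second natural extension, in which only distances with a common endpoint are required to differ. Call a set \emph{scalene} if none of its points is equidistant from two others. In this case a smaller exponent suffices.

\begin{theorem}
\label{scalene}
Let $d\geq1$ and $k\geq3$ be integers, and let $\sigma=3\binom{k-1}{2}$. Every set of more than $\binom{d+\sigma}{\sigma-1}$ points in $\RR^d$ has a scalene subset of size $k$, while some set of $\binom{d+1}{k-2}$ points in $\RR^d$ has none.
\end{theorem}
\begin{proof}[Proof of Theorem~\ref{scalene}]
Let $q=k-2$ and $b=(k-1)q$, so that $b+\binom{k-1}{2}=\sigma$. Let $X\subseteq\RR^d$ be finite with $|X|>\binom{d+\sigma}{\sigma-1}\geq\dim\cP(b,\sigma-1)$. By Lemma~\ref{existence}, there is a weight of order $(b,\sigma)$ with support in $X$. Apply Lemma~\ref{greedy} to the $(k,q)$-rule given by $F_1(x_1)=\{0\}$ and
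\[F_a(x_1,\dots,x_j)=\left\{\|x_a-x_i\|^2:\ 1\leq i\leq j,\ i\neq a\right\}\qquad\text{for }2\leq j<k.\]
As in the proof of Theorem~\ref{structure}, the resulting points $x_1,\dots,x_k$ are distinct. For $a<a'\leq j<k$, condition (1) of Definition~\ref{rule} shows that $\|x_{j+1}-x_a\|$ and $\|x_{j+1}-x_{a'}\|$ both differ from $\|x_a-x_{a'}\|$, and condition (2) shows that they differ from each other. Thus $\{x_1,\dots,x_k\}$ is scalene.

For the second assertion, a scalene set of size $k$ determines at least $k-1$ distances, whereas the set $Y_{k-2}$ of vectors in $\{0,1\}^{d+1}$ with exactly $k-2$ ones determines at most $k-2$.
\end{proof}

\end{document}
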